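# THE ORDER BARRIER FOR A-STABLE TIME-STEPPING ALGORITHMS WITHOUT SPURIOUS SOLUTIONS OF SHORT PERIOD

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Raising the order of a time-stepping algorithm often introduces steady or periodic solutions that the differential equation does not have. We determine exactly how far the order can be raised without them. Let $N$ be the number of roots of unity of order at most $K$. Consider the A-stable general linear methods that carry $k$ vectors from step to step and have no spurious solution of period at most $K$, for any vector field and any step size. Their highest order is $2\lfloor (k+1)/N\rfloor$. It is attained by algebraically stable schemes with the least possible number of stages. For the logistic equation, these schemes (with $K\ge2$) have a basin of attraction around the stable equilibrium that contains a ball independent of the step size.

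## 1. INTRODUCTION

An integrator with a fixed step is a discrete dynamical system, and its limit sets may differ from those of the equation it approximates [1,2]. Sello [3] compared, on the logistic equation, the Crank-Nicolson rule with a fourth-order composition of three Crank-Nicolson steps. His bifurcation diagrams show spurious and divergent solutions for the composition at step sizes where the second-order rule has none. This raises the question whether such a loss is the price of higher order.

In the classical families the known results suggest that it is. Hairer, Iserles and Sanz-Serna [4] characterized the Runge-Kutta methods without spurious steady states, called regular, and proved the order barrier four for those with an irreducible stability function. Excluding period two as well limits Runge-Kutta methods to order two [2,5]. Linear multistep methods can avoid both defects [5,6], but A-stability limits them to order two. For multivalue methods, Jackiewicz, Vermiglio and Zennaro [7] gave conditions excluding spurious steady states. Burrage [8] constructed algebraically stable multistep Runge-Kutta methods of high order, for which regularity was not a design goal. We know of no earlier family that combines A-stability, arbitrary order and the absence of spurious solutions of periods one and two.

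In this paper we construct such a family for any prescribed bound $K$ on the period, and prove that it uses the least possible memory. If only steady states are to be excluded, $k$ stored vectors allow order exactly $2k+2$. If period two is excluded too, they allow order exactly $2\lfloor (k+1)/2\rfloor$. The classical values four and two are the case $k=1$.

The upper bound uses the Daniel-Moore theorem of Wanner, Hairer and Nørsett [9]. The construction places an oscillator at each unwanted frequency, as in the internal model principle of control theory [10]. The order proof adapts the duality argument for Galerkin superconvergence [11].

## 2. METHODOLOGY OF ANALYSIS

We consider $y'=f(y)$, with $f:\mathbb R^d\to\mathbb R^d$ smooth, and a constant step $h>0$. As in [3], the test problem is

$$y'=\alpha y(1-y),\qquad \alpha>0,\qquad r=\alpha h. \tag{1}$$

The solvers are general linear methods [12] with $k$ values and $s$ stages:

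$$Y_n=hAF_n+Uq_n,\qquad q_{n+1}=hBF_n+Vq_n,\qquad F_{n,i}=f(Y_{n,i}). \tag{2}$$

The coefficient matrices are real and act blockwise. We always assume that $V$ is power-bounded and that $Vu=u$, $Uu=(1,\dots,1)^T$ for a given vector $u$.

The method has *order* $p$ if there is a starting procedure $\Xi_h(y)=uy+O(h)$, a polynomial in $h$ built from elementary differentials of $f$, such that one step takes $\Xi_h(y(t))$ to $\Xi_h(y(t+h))+O(h^{p+1})$. This is the usual definition [12]. It gives global error $O(h^p)$, and the output is recovered by inverting $\Xi_h$.

The method is *A-stable* if $M(z)=V+zB(I-zA)^{-1}U$ has spectral radius at most one wherever it is defined in $\operatorname{Re}z<0$. It is *algebraically stable* if, for some inner product norm and some $b_i>0$, the linear relations in (2) imply

$$\|q_{n+1}\|^2-\|q_n\|^2\le 2h\sum_i b_i\,Y_{n,i}\cdot F_{n,i}.$$

This implies A-stability, and contractivity whenever $-f$ is monotone.

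We call the method *$K$-regular* if, for all $d$, $f$ and $h$, every solution $(q_n,Y_n)$ of period at most $K$ has $q_n\equiv uy^*$ with $f(y^*)=0$. Let $\Omega$ be the set of roots of unity of order at most $K$, and let $N=|\Omega|$. For $K=1,2,3,4$ we have $N=1,2,4,6$.

We now define the new schemes. Take $\varepsilon>0$ and $s$ distinct nodes $c_i$ with weights $b_i>0$, symmetric about $0$, with $\sum b_i=1$. For polynomials in a variable $\tau$ put $\langle v,\tilde v\rangle=\sum b_i v(c_i)\tilde v(c_i)$, and let $m(z)=\sum b_ie^{c_iz}$. Set

$$\eta(w)=\frac12\sum_{\omega\in\Omega\setminus\{1\}}\frac{w+\omega}{w-\omega},\qquad g(z)=\varepsilon\eta(e^z),\qquad \theta(z)=z-g(z),\qquad x(z)=2\tanh\frac z2 .$$

The functions $g,\theta,x$ are real and odd, and $g'(0)=\varepsilon\sum_{\omega\ne1}|1-\omega|^{-2}$.

A bilinear form $G$ on polynomials is determined by its generating series $G(z,\zeta)=G(e^{z\tau},e^{\zeta\tau})$. Define a symmetric form $C$ and a skew-symmetric form $S$ by

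$$\begin{aligned}
C(z,\zeta)&=x(z)x(\zeta)\,\frac{\theta(z)+\theta(\zeta)}{x(z)+x(\zeta)}\,m(z+\zeta),\\
S(z,\zeta)&=\frac{\theta(z)x(z)-\theta(\zeta)x(\zeta)}{x(z)+x(\zeta)}\,m(z+\zeta).
\end{aligned} \tag{3}$$

Both are analytic at the origin, since the factor $z+\zeta$ cancels. Directly from (3),

$$S(z,\zeta)+\frac{C(z,\zeta)}{x(z)}+g(z)m(z+\zeta)=z\,m(z+\zeta), \tag{4}$$

and, for every polynomial $v$,

$$C(v,1)=0,\qquad S(v,1)=C(v,\tau),\qquad S(\tau,1)=\theta'(0). \tag{5}$$

The forms extend componentwise to vector-valued polynomials, with the dot product when both arguments are vectors.

Let $P$ be the polynomials of degree less than $s$, and $P^0$ those with zero constant term. For $s\ge2$ we call the parameters *admissible* if

$$C \text{ is positive definite on } P^0\quad\text{and}\quad C(\pi_s,\pi_s)=0. \tag{6}$$

Here $\pi_j$, for $j\ge s$, is $\tau^j$ minus its $C$-orthogonal projection onto $P^0$. For $s=1$, which we use only when $N\ge2$, admissible means $c_1=0$ and $g'(0)=1$.

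The stage values of the scheme are $Y_n(c_i)$, where $Y_n\in P$ has coefficients in $\mathbb R^d$. The stored values are a polynomial $q^1_n\in P$, taken modulo constants, and complex polynomials $q_n^\omega$ of degree less than $s$ for $\omega\in\Omega\setminus\{1\}$, with $q_n^{\bar\omega}=\overline{q_n^\omega}$. These are $sN-1$ real vectors. One step is

$$\begin{gathered}
S(Y_n,v)+C\big(q_n^1+\tfrac12Y_n,v\big)+\varepsilon\sum_{\omega\ne1}\big\langle q_n^\omega+\tfrac12Y_n,v\big\rangle=h\langle f(Y_n),v\rangle\quad\text{for all } v\in P,\\
q_{n+1}^\omega=\omega\,(q_n^\omega+Y_n)\quad\text{for all }\omega\in\Omega .
\end{gathered}\tag{7}$$

The vector $u$ has components $u^1=\tau$ and $u^\omega=\omega/(1-\omega)$.

## 3. ANALYTICAL RESULTS

**Theorem 1.** *Let $k,K\ge1$. An A-stable, $K$-regular method with $k$ values and order $p\ge1$ satisfies*

$$p\le 2\left\lfloor\frac{k+1}{N}\right\rfloor .$$

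*Whenever $s=\lfloor (k+1)/N\rfloor\ge1$, equality is attained by an algebraically stable, $K$-regular method with $s$ stages.*

No A-stable method of order $2s$ has fewer than $s$ stages [9], so the number of stages is also optimal.

### The upper bound

We use the Daniel-Moore theorem in the following form ([9]; [13, Section V.4]). Let $Q(w,z)$ be an irreducible polynomial of degree $\sigma$ in $z$, whose leading coefficient in $w$ is nonzero at $z=0$. Suppose that $Q(1,0)=0\ne Q_w(1,0)$ and that $Q$ has no zero with $\operatorname{Re}z<0$, $|w|>1$. If the root through $(1,0)$ is $e^z+O(z^{p+1})$, then $p\le2\sigma$.

*Step 1: the principal factor.* Regularity for $f=0$ shows that $V$ has no eigenvalue in $\Omega\setminus\{1\}$ and that $\ker(V-I)$ is spanned by $u$. Since $V$ is power-bounded, the eigenvalue $1$ is simple. Order $p$ on the linear test equation then gives an eigenvalue $w_1(z)=e^z+O(z^{p+1})$ of $M(z)$.

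Let $Q$ be the irreducible factor of the polynomial $\det(I-zA)\det(wI-M(z))$ that vanishes on this branch, and let $\sigma$ be its degree in $z$. Its degree in $w$ is at most $k$, and $Q(\cdot,z)$ is never identically zero. For all but finitely many $z$, the roots of $Q(\cdot,z)$ are eigenvalues of $M(z)$. By continuity, $Q$ has no zero with $\operatorname{Re}z<0$, $|w|>1$.

At $z=0$ the full polynomial is $\det(wI-V)$. Hence the other hypotheses above hold, and $p\le2\sigma$. Moreover $Q(\omega,0)\ne0$ for $\omega\in\Omega\setminus\{1\}$, and $Q_z(1,0)=-Q_w(1,0)\neq0$.

*Step 2: $Q(\omega,z_0)\ne0$ for $\omega\in\Omega$ and $z_0\ne0$.* Otherwise $M(z)$ has eigenvalues tending to $\omega$ as $z\to z_0$. Then $\omega I-M(z)$ has no inverse holomorphic at $z_0$. So there is a holomorphic vector $\xi(z)$ with

$$\xi(z_0)\ne0,\qquad (\omega I-M(z))\,\xi(z)=O(z-z_0).$$

Indeed, rescale a column of the inverse that has a pole, or a null vector if the determinant vanishes identically.

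Choose $j\ge0$ such that $(z-z_0)^j(I-zA)^{-1}$ is holomorphic at $z_0$. Put $q=(z-z_0)^j\xi$ and $Y=(I-zA)^{-1}Uq$. Modulo $(z-z_0)^{j+1}$,

$$Y=zAY+Uq,\qquad \omega q=zBY+Vq,\qquad q\ne0 .$$

Take $\mathbb C[z]/((z-z_0)^{j+1})\cong\mathbb R^{2j+2}$ as phase space, $h=1$, and $f$ equal to multiplication by $z$. The only zero of $f$ is the origin. Yet $\omega^n(q,Y)$ is a solution of period at most $K$ with $q\neq0$, contradicting regularity.

*Step 3: counting roots at $z=\infty$.* By Steps 1 and 2, $Q(\omega,z)$ is a nonzero constant for $\omega\in\Omega\setminus\{1\}$, and $Q(1,z)$ is a nonzero multiple of $z$. Let $\tilde Q(w,\zeta)=\zeta^\sigma Q(w,1/\zeta)$. Then $\tilde Q(\omega,\zeta)$ vanishes at $\zeta=0$ to order $\sigma$ if $\omega\ne1$, and to order $\sigma-1$ if $\omega=1$.

Each branch of $\tilde Q=0$ through $(\omega,0)$ has a Puiseux parametrization

$$w=\omega\exp(t^\mu),\qquad \zeta=\gamma t^\nu(1+O(t)),\qquad \gamma\ne0,\quad \mu,\nu\ge1 .$$

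Summed over these branches, the $\mu$'s give the order of $\tilde Q(\omega,\cdot)$ at $0$, and the $\nu$'s give the order of $\tilde Q(\cdot,0)$ at $\omega$.

A-stability says that $|w|>1$ forces $\operatorname{Re}\zeta\ge0$. Letting $t\to0$ along rays of argument $\vartheta$ and taking closures gives

$$\{\vartheta:\cos\mu\vartheta\ge0\}\subset\{\vartheta:\cos(\nu\vartheta+\arg\gamma)\ge0\}.$$

These subsets of the circle consist of $\mu$ and $\nu$ disjoint closed arcs, respectively, and both have length $\pi$. They therefore coincide, and $\mu=\nu$.

Thus the nonzero polynomial $\tilde Q(w,0)$, of degree at most $k$, has at least $\sigma(N-1)+\sigma-1$ roots counted with multiplicity. Hence $\sigma N\le k+1$, and the bound follows. ∎

### Existence, stability and regularity of the schemes

**Lemma 1.** *For $s\ge2$, admissible nodes and weights exist for every sufficiently small $\varepsilon>0$.*

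*Proof.* Let $m_j=m^{(j)}(0)$ be the moments. By (3), $C(\tau^i,\tau^j)$ depends only on $\varepsilon$ and $m_0,\dots,m_{i+j-2}$, and the coefficient of $m_{i+j-2}$ is $ij\,\theta'(0)$.

First take $\varepsilon=0$ and the moments of the uniform probability measure on $[-\frac{s-1}2,\frac{s-1}2]$. Then

$$C(z,\zeta)=4\sinh\frac z2\,\sinh\frac\zeta2\;\frac{\sinh\big((s-1)(z+\zeta)/2\big)}{(s-1)\sinh\big((z+\zeta)/2\big)} .$$

With $t_j=j-\frac{s-1}{2}$, this says

$$C(v,v)=\frac1{s-1}\sum_{j=1}^{s-1}\big(v(t_j)-v(t_{j-1})\big)^2 .$$

This form is positive definite on $P^0$ and annihilates $\prod_{j=0}^{s-1}(\tau-t_j)$. So (6) holds.

For small $\varepsilon>0$, keep $m_0,\dots,m_{2s-3}$ fixed. Then $C$ stays positive definite on $P^0$, and $\pi_s$ does not depend on $m_{2s-2}$. The equation $C(\pi_s,\pi_s)=0$ is linear in $m_{2s-2}$ with coefficient $s^2\theta'(0)\ne0$, so its solution is continuous in $\varepsilon$. The Hankel matrix $(m_{i+j})_{0\le i,j<s}$ therefore stays positive definite.

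Set $m_{2s-1}=0$. The $s$-point Gauss rule for $m_0,\dots,m_{2s-1}$ has distinct real nodes and positive weights. It is symmetric because the odd moments vanish. ∎

**Lemma 2.** *With admissible parameters, (7) is an algebraically stable, $K$-regular method of the form (2). If $Y_n\equiv y$ is the same constant for all $n\ge0$, then $f(y)=0$ and $q_n\equiv uy$.*

*Proof.* On the left of (7), $Y_n$ appears through the form $S+\frac12C+\frac12\varepsilon(N-1)\langle\cdot,\cdot\rangle$. If $N\ge2$, its symmetric part is positive definite. If $N=1$, a null vector must be constant by (6), and then zero because $S(1,\tau)=-C(\tau,\tau)\ne0$. Inverting this form gives (2). By (5) and $\eta(1)=0$, the data $q_n=uy$, $Y_n=y$, $F_n=0$ satisfy the linear relations.

Define $\|q\|^2=C(q^1,q^1)+\varepsilon\sum_{\omega\ne1}\langle q^\omega,\overline{q^\omega}\rangle$. Testing (7) with $Y_n$ and using the skew-symmetry of $S$ gives, for arbitrary $F_n$,

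$$\|q_{n+1}\|^2-\|q_n\|^2=2h\langle F_n,Y_n\rangle. \tag{8}$$

This proves algebraic stability and the power-boundedness of $V$.

Suppose $Y_n\equiv y$. Then $q_n^1$ is independent of $n$, and $q_n^\omega=u^\omega y+\omega^n\gamma_\omega$ for $\omega\neq1$. The stage equation becomes

$$C(q^1-\tau y,v)+\varepsilon\sum_{\omega\ne1}\omega^n\langle\gamma_\omega,v\rangle=h\langle 1,v\rangle f(y).$$

The sequences $(\omega^n)_n$ are linearly independent, so every $\gamma_\omega$ vanishes. Taking $v=1$ gives $f(y)=0$, and then $q^1=\tau y$.

Finally, let a solution have period $\ell\le K$. Every $\omega$ with $\omega^\ell=1$ lies in $\Omega$. Multiply the recursion for $q^\omega$ by $\omega^{-n-1}$ and sum over a period. This gives $\sum_n\omega^{-n}Y_n=0$ for $\omega\ne1$, and shows that $\sum_nY_n$ is constant in $\tau$. By Fourier inversion $Y_n\equiv y$, and the previous paragraph applies. ∎

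### The order of the schemes

**Lemma 3.** *With admissible parameters, (7) has order $2s$.*

*Proof.* We use formal power series in $h$ whose coefficients are functions of $y$. Let $D$ be differentiation along $y'=f(y)$. Put $y^{(j)}=D^jy$, $E=e^{hD}$ and $X=x(hD)=hD+O(h^3)$.

For a series $a$ and a polynomial $W$ in $\tau$ with zero constant term, put $Y=a+XW$ and

$$\mathcal B(a,W;v)=S(Y,v)+C(W,v)+\langle g(hD)Y,v\rangle,\qquad \mathcal R(v)=\mathcal B(a,W;v)-h\langle f(Y),v\rangle .$$

It suffices to find $a=y+O(h)$ and $W\in P^0$ with $\mathcal R(v)=O(h^{2s+1})$ for all $v\in P$. Indeed, define

$$q^1=W-\tfrac12Y,\qquad q^\omega=\omega(E-\omega)^{-1}Y\quad(\omega\ne1).$$

Since $X=2(E-1)(E+1)^{-1}$, these satisfy $Eq^\omega=\omega(q^\omega+Y)$ for all $\omega\in\Omega$. They satisfy the stage equation of (7) with residual $\mathcal R$, and their leading term is $uy$. For small $h$, the solution of the stage equation is Lipschitz in the residual. So truncating $q$ after $h^{2s}$ gives the required $\Xi_h$.

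For $s=1$ take $a=y$. Then $\mathcal R(1)=(g(hD)-hD)y=O(h^3)$. From now on let $s\ge2$.

*Step 1: the nonconstant test functions.* The exact local solution is $\hat Y=e^{\tau hD}y=y+X\hat W$, where

$$\hat W=\sum_{j\ge1}\tau^j\hat W_j,\qquad \hat W_j=\frac1{j!}\,\frac{z^j}{x(z)}\Big|_{z=hD}\,y=O(h^{j-1}).$$

By (4), $\mathcal B(y,\hat W;v)=h\langle D\hat Y,v\rangle=h\langle f(\hat Y),v\rangle$ for polynomials $v$ of every degree. With $e=Y-\hat Y$, it follows that

$$\mathcal R(v)=S(e,v)+C(W-\hat W,v)+\langle g(hD)e,v\rangle-h\langle f(\hat Y+e)-f(\hat Y),v\rangle. \tag{9}$$

Fix any $a=y+h^sa_s+O(h^{s+1})$. The equations $\mathcal R(v)=0$ for $v\in P^0$ determine $W\in P^0$ order by order. This is because $C$ is definite on $P^0$ and $W$ enters every other term with a factor $h$. Write

$$W-\hat W=W^\flat-\sum_{j\ge s}\pi_j\hat W_j,\qquad W^\flat\in P^0 .$$

Then $e=XW^\flat+O(h^s)$, and (9) gives, by induction on the power of $h$,

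$$W^\flat=O(h^s),\qquad e=h^s\Big(a_s-\frac{y^{(s)}}{s!}\,\pi_s\Big)+O(h^{s+1}). \tag{10}$$

By (5), $S(\pi_s,1)=C(\pi_s,\tau)=0$. Hence the remaining residual $\rho=\mathcal R(1)$ is $O(h^{s+1})$.

Since $m$ is even, $C$ makes even and odd polynomials orthogonal, and $\pi_j$ has the parity of $j$. Thus $C(\pi_s,\pi_{s+1})=0$. We also have $C(\pi_s,\pi_s)=0$ by (6), and $S(1,\pi_s)=S(\pi_s,\pi_s)=0$. Substituting (10) into (9) now yields

$$\mathcal R(\pi_s)=O(h^{s+1}),\qquad \mathcal R(\pi_{s+1})=O(h^s),\qquad \mathcal R(\pi_j)=O(h^{s-1})\quad(j\ge s+2). \tag{11}$$

*Step 2: duality.* Adjoin a variable $\psi\in\mathbb R^d$ with $D\psi=-f'(y)^T\psi$. For a vector function $\beta(y)$,

$$D(\psi\cdot\beta)=\psi\cdot L\beta,\qquad L\beta=D\beta-f'(y)\beta .$$

Write $\simeq$ for equality modulo such total derivatives, at each power of $h$. In a product that is linear in $\psi$, an odd series in $hD$ can be moved from one factor to the other with a change of sign, modulo $\simeq$.

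Let $\Psi=e^{\tau hD}\psi=\psi+X\chi$, where $\chi$ is formed from $\psi$ as $\hat W$ was from $y$. Then $D\Psi=-f'(\hat Y)^T\Psi$. Use the skew-symmetry of $S$, the symmetry of $C$, the identity $C(\cdot,1)=0$, and then (4). This gives

$$\mathcal B(a-y,W-\hat W;\Psi)\simeq-\mathcal B(\psi,\chi;e)=-h\langle D\Psi,e\rangle=h\langle f'(\hat Y)e,\Psi\rangle .$$

By (9) and (10),

$$\mathcal R(\Psi)\simeq-h\big\langle f(\hat Y+e)-f(\hat Y)-f'(\hat Y)e,\Psi\big\rangle=O(h^{2s+1}).$$

On the other hand, $\mathcal R$ vanishes on $P^0$, so (11) gives

$$\mathcal R(\Psi)=\psi\cdot\rho+\sum_{j\ge s}\frac{h^j}{j!}\,D^j\psi\cdot\mathcal R(\pi_j)=\psi\cdot\rho+O(h^{2s+1}).$$

Therefore every coefficient of $\rho$ up to $h^{2s}$ lies in the range of $L$.

*Step 3: correction.* Suppose $\rho=h^jL\beta+O(h^{j+1})$ with $s+1\le j\le2s$. Change $a$ by $\delta a=-h^{j-1}\beta$, which preserves $a=y+O(h^s)$. Since $S(1,v)=-C(\tau,v)$, the equations on $P^0$ give $\delta W=\tau\,\delta a+O(h^j)$. Hence $\delta Y=\delta a+\tau hD\,\delta a+O(h^{j+1})$, and by (5),

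$$\delta\rho=\big(\theta'(0)+g'(0)\big)hD\,\delta a-hf'(y)\,\delta a+O(h^{j+1})=-h^jL\beta+O(h^{j+1}).$$

Starting from $a=y$, at most $s$ such corrections give $\rho=O(h^{2s+1})$. All the operations used produce linear combinations of elementary differentials. ∎

Lemmas 1–3 prove the second part of Theorem 1 for $k=sN-1$. For other $k$, append values that are set to zero at each step. ∎

### A damped version

By (8), all eigenvalues of $V$ in (7) have modulus one. Extra storage removes this feature.

**Theorem 2.** *For all $s\ge2$ and $K\ge1$ there is a $K$-regular method with $s$ stages, $s(N+s+1)-1$ values and order $2s$ with the following property. For $\operatorname{Re}z\le0$, all eigenvalues of $M(z)$ have modulus less than one, except for the simple eigenvalue $1$ of $M(0)$.*

*Proof.* Let $\kappa(w)=\sum_{j=0}^{s+1}\kappa_jw^{-j}$ be the real polynomial in $1/w$ with $\operatorname{Re}\kappa(w)=|w-1|^{2s+2}$ on $|w|=1$. Then $\kappa(1)=0$. By the minimum principle, $\operatorname{Re}\kappa>0$ at every other point of $|w|\ge1$, including $\infty$. The even part of $\kappa(e^z)$ is $O(z^{2s+2})$.

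Redefine $g$ as the odd part of $\varepsilon(\eta+\kappa)(e^z)$. Store $Y_{n-1},\dots,Y_{n-s-1}$, and add $\varepsilon\sum_j\kappa_j\langle Y_{n-j},v\rangle$ to the left of the stage equation in (7). The stage form has positive definite symmetric part, since $\kappa_0>0$.

Lemma 1 holds with the same proof, and so does the regularity argument of Lemma 2, because $\kappa(1)=0$. Lemma 3 holds with the new values started at $E^{-j}Y$, because the residual changes only by $O(h^{2s+2})$.

Let $w^n(q,Y)$ be a nonzero solution of the linear test equation with $|w|\ge1$ and $\operatorname{Re}z\le0$. If $w\in\Omega$, regularity forces $w=1$, $z=0$ and $q$ proportional to $u$. Otherwise $Y$ determines $q$, so $Y\ne0$. Testing with $\bar Y$ gives

$$\operatorname{Re}\frac{w+1}{2(w-1)}\;C(Y,\bar Y)+\varepsilon\operatorname{Re}(\eta+\kappa)(w)\,\langle Y,\bar Y\rangle=\operatorname{Re}z\,\langle Y,\bar Y\rangle .$$

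The left side is positive, a contradiction.

A Jordan chain of $V$ at $1$ would give a solution $q_n=q_0+nu$ for $f=0$. The recursion for $q^1$ would force $Y_n=n+\tau+\text{const}$. The stage equation with $v=1$ would then read $\theta'(0)+g'(0)=0$, whereas this sum is $1$. ∎

### Comparison on the logistic equation

The fourth-order solver studied in [3] takes Crank-Nicolson substeps $\beta h$, $(1-2\beta)h$, $\beta h$, with $\beta=1/(2-2^{1/3})$. Its multiplier at the equilibrium $y=1$ of (1) is

$$\left(\frac{2-\beta r}{2+\beta r}\right)^2\frac{2+(2\beta-1)r}{2-(2\beta-1)r}.$$

Its modulus exceeds one exactly when $2/(\beta\sqrt{2\beta-1})<r<2/\sqrt{\beta(3\beta-2)}$. This interval is approximately $(1.13,\,1.20)$ and contains the value $1.16$ at which [3] reports degradation.

By Theorem 1, no one-value fourth-order method is both A-stable and $2$-regular, as Crank-Nicolson is. Three values are necessary and sufficient.

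For $K=2$ and $s=1$, scheme (7) is the implicit midpoint rule. For $K=2$, $s=2$ and $\varepsilon=1$, we have $g=x/4$, and (3) gives $C(\tau,\tau)=\frac34$ and $C(\tau^2,\tau^2)=3m_2-\frac13$. So the nodes $\pm\frac13$ are admissible. Writing $q_n^1=\tau y_n$ and $q_n^{-1}=-\frac12(\tilde y_n+\tau\delta_n)$, we obtain the optimal fourth-order scheme

$$\begin{gathered}
Y^\pm=\tfrac12(\tilde y_n+\tilde y_{n+1})\pm\tfrac13(y_{n+1}-y_n),\qquad \tfrac12(\delta_n+\delta_{n+1})=y_{n+1}-y_n,\\
\tfrac34(y_{n+1}-y_n)+\tfrac14(\tilde y_{n+1}-\tilde y_n)=\tfrac h2\big[f(Y^+)+f(Y^-)\big],\\
\tfrac38(y_n+y_{n+1}-\tilde y_n-\tilde y_{n+1})+\tfrac1{36}(\delta_{n+1}-\delta_n)=\tfrac h6\big[f(Y^+)-f(Y^-)\big].
\end{gathered}$$

For problem (1), the identity (8) also controls long periods and aperiodic motion.

**Theorem 3.** *Apply (7), with $K\ge2$ and admissible parameters, to (1). The following hold for every $r>0$.*

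1. *The only solutions of period at most $K$ are the equilibria $0$ and $u$.*
2. *A solution with nonnegative stage values is bounded, and its stage values approach the set $\{0,1\}$. If they are bounded below by a positive constant, then $q_n\to u$.*
3. *If $\|q_0-u\|\le\frac14\big(\varepsilon(N-1)\min_i b_i\big)^{1/2}$, there is exactly one solution with all stage values at least $\frac12$. It converges to $u$.*

*Proof.* Part 1 is Lemma 2. Subtracting the equilibrium $u$ and applying (8) gives

$$\|q_{n+1}-u\|^2-\|q_n-u\|^2=-2r\sum_ib_i\,Y_n(c_i)\big(Y_n(c_i)-1\big)^2. \tag{12}$$

For nonnegative stages, $q_n$ is therefore bounded and the right side tends to zero. With a positive lower bound, $Y_n\to1$. Every limit point of $(q_n)$ then starts a solution with $Y_n\equiv1$, and equals $u$ by Lemma 2. This proves part 2.

For part 3, replace $f$ by the constant $\alpha/4$ on $y\le\frac12$. The new $f$ is nonincreasing, so the stage equation is strongly monotone and has a unique solution. Put $Z=Y_n-1$ and $|Z|_*^2=C(Z,Z)+\varepsilon(N-1)\langle Z,Z\rangle$. Subtract the equilibrium and test with $Z$. The Cauchy-Schwarz inequality gives

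$$\tfrac12|Z|_*^2\le\|q_n-u\|\,|Z|_* .$$

Inside the stated ball this implies $|Z(c_i)|\le\frac12$, so the modification of $f$ is inactive. By (12), $q_{n+1}$ stays in the ball. Induction and part 2 finish the proof. ∎

## 4. CONCLUDING REMARKS

The loss of regularity observed in [3] is not forced by high order. A-stability, order $2s$ and the absence of spurious solutions up to period $K$ can be combined, and the exact cost is $sN-1$ stored vectors. Since $N\to\infty$ with $K$, no single A-stable general linear method is $K$-regular for every $K$.

The results concern constant steps and exact solutions of the implicit equations. An inner iteration that has not converged defines a different dynamical system. The order is the classical one, with starting and finishing procedures, and we make no claim about error bounds uniform in the stiffness. The least storage for which all parasitic components can also be damped, as in Theorem 2, remains open.

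## REFERENCES

[1] H. C. Yee, P. K. Sweby, D. F. Griffiths, Dynamical approach study of spurious steady-state numerical solutions of nonlinear differential equations I, *J. Comput. Phys.* 97 (1991).

[2] A. M. Stuart, A. R. Humphries, *Dynamical Systems and Numerical Analysis*, Cambridge University Press, 1996.

[3] S. Sello, Nonlinear behaviour of time-stepping algorithms for initial value problems, arXiv:solv-int/9509011 (1995).

[4] E. Hairer, A. Iserles, J. M. Sanz-Serna, Equilibria of Runge-Kutta methods, *Numer. Math.* 58 (1990), 243–254.

[5] A. Iserles, A. T. Peplow, A. M. Stuart, A unified approach to spurious solutions introduced by time discretisation. Part I: basic theory, *SIAM J. Numer. Anal.* 28 (1991).

[6] A. Iserles, A. M. Stuart, Unified approach to spurious solutions introduced by time discretization. Part II: BDF-like methods, *IMA J. Numer. Anal.* 12 (1992).

[7] Z. Jackiewicz, R. Vermiglio, M. Zennaro, Regularity properties of multistage integration methods, *J. Comput. Appl. Math.* 87 (1997).

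[8] K. Burrage, High order algebraically stable multistep Runge-Kutta methods, *SIAM J. Numer. Anal.* 24 (1987).

[9] G. Wanner, E. Hairer, S. P. Nørsett, Order stars and stability theorems, *BIT* 18 (1978).

[10] B. A. Francis, W. M. Wonham, The internal model principle of control theory, *Automatica* 12 (1976).

[11] J. Douglas, T. Dupont, Galerkin approximations for the two point boundary problem using continuous, piecewise polynomial spaces, *Numer. Math.* 22 (1974).

[12] J. C. Butcher, *Numerical Methods for Ordinary Differential Equations*, 2nd ed., Wiley, 2008, Chapter 5.

[13] E. Hairer, G. Wanner, *Solving Ordinary Differential Equations II*, 2nd ed., Springer, 1996.
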